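\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\G{\Gamma}

\title{Differences of subgroups in subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov showed that if $A,\G\subset\F_p^*$ are multiplicative subgroups with $A-A\subseteq\xi\G\sqcup\{0\}$ and $|\G|<p^{3/4}$, then $|A|\ll|\G|^{1/3+o(1)}$, and he gave a companion bound for larger $\G$. We obtain both bounds by counting the roots of one determinant in one variable. The proof is self-contained, and it removes the logarithmic factors.
}

\section{Introduction}

Throughout, $p$ is a prime, $\F_p^*$ is the multiplicative group of the field $\F_p$, and $A-A=\{a-b : a,b\in A\}$. A proper subgroup $\G\subset\F_p^*$ is expected to contain no large sumsets or difference sets, see \cite{Sar}, \cite{Shp}. Suppose that
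\begin{equation}\label{f:hyp}
A-A\subseteq\xi\G\sqcup\{0\}\qquad\mbox{for some }\xi\in\F_p^*\,.
\end{equation}
For an arbitrary set $A$, Hanson and Petridis \cite{HP} proved that $|A|(|A|-1)\le|\G|$, and Cochrane \cite{Co} recently obtained $|A|<10|\G|^{2/5}$. The main theorem of Shkredov's paper \cite[Theorem 2]{Sh} concerns the case where $A$ is also a subgroup.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $A,\G\subseteq\F_p^*$ be subgroups satisfying \eqref{f:hyp}, with $\G\neq\F_p^*$. Then $|A|\ll|\G|^{1/3+o(1)}$ for $|\G|<p^{3/4}$, and
$$
|A|\ll\min\left\{\frac{|\G|\log^{1/2}p}{\sqrt p},\ \sqrt p\right\}\qquad\mbox{for }|\G|\ge p^{3/4}\,.
$$
\end{theorem}

The condition $\G\ne\F_p^*$ is implicit in \cite{Sh}, and the example $A=\G=\F_p^*$ shows that it is needed. We give a short proof of the following sharper statement.

\begin{theorem}\label{t:main}
Let $A,\G\subseteq\F_p^*$ be subgroups satisfying \eqref{f:hyp}, with $\G\neq\F_p^*$. Then
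$$
|A|\le\sqrt p\qquad\mbox{and}\qquad |A|\le 90\max\left\{|\G|^{1/3},\ \frac{|\G|}{\sqrt p}\right\}.
$$
\end{theorem}

The two terms in the maximum agree at $|\G|=p^{3/4}$, so Theorem \ref{t:main} contains both parts of Theorem \ref{t:Sh}.

\bigskip

We now compare the proof with the earlier ones. From \cite{Sh} we keep the starting point: by \eqref{f:hyp}, the set
\begin{equation}\label{f:R}
R=\left\{\frac{1-b}{a-b}\ :\ a,b\in A\setminus\{1\},\ a\ne b\right\}
\end{equation}
lies in $\G\cap(1-\G)$. In \cite{Sh} this set is bounded from below by means of an estimate for collinear triples from \cite{Sh3}, which rests on Mit'kin's version \cite{Mit} of Stepanov's method. It is bounded from above by Mit'kin's lemma for small $\G$ and by Weil's theorem for large $\G$. The preliminary bound $|A|\ll\sqrt p$ comes from \cite{Shp} and from Gauss sums together with the Cauchy--Davenport theorem.

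A second route is available today. The Szemer\'edi--Trotter theorem over $\F_p$, due to Lewko \cite{Le} and to Miao and Xie \cite{MX} (see also \cite{Yu}, \cite{two}), supplies both the bound for collinear triples and the bound for $|\G\cap(1-\G)|$. This route has the merit of applying to arbitrary sets $A$. However, one must first prove the incidence theorem, which in \cite{Le}, \cite{MX}, \cite{Yu} takes an auxiliary polynomial in three variables, an inequality of B\'ezout type and a separate treatment of exceptional factors.

Our proof uses none of these tools. For a subgroup $G\subseteq\F_p^*$ consider the map
$$
\varphi_G(x)=\bigl(x^{|G|},(1-x)^{|G|}\bigr)\,,\qquad x\in\F_p\setminus\{0,1\}\,.
$$
The set $R$ is exactly the union of the fibres of $\varphi_A$ with more than one point, and it lies in a single fibre of $\varphi_\G$. Hence one inequality for the fibres of $\varphi_G$, Proposition \ref{p:fibres}, bounds $|R|$ from below when $G=A$ and from above when $G=\G$. This inequality holds for subgroups of every size, so large $\G$ need no separate argument.

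Estimates of the strength of Proposition \ref{p:fibres} are not new. They go back to Garcia and Voloch \cite{GV}, Heath-Brown and Konyagin \cite{HK}, and Mit'kin \cite{Mit}, and up to the constant the proposition also follows from \cite{Le}. The idea of bounding one fibre by a Wronskian is taken from Corvaja and Zannier \cite{CZ}, and a Wronskian of a subspace of a space of monomials appears also in \cite{Mar}. Here we border the Wronskian with at most one constant row for each fibre. The degree can then be read off row by row, and a single choice of the parameter covers all ranges.

Section \ref{s:not} recalls two properties of Wronskians. The inequality for fibres is proved in section \ref{s:fib}, and Theorem \ref{t:main} in section \ref{s:proof}. Section \ref{s:rem} contains two by-products.

\section{Notation and auxiliary results}\label{s:not}

All constants implied by $\ll$ and $\gg$ are absolute. The Wronskian of $f_1,\dots,f_k\in\F_p[z]$ is $W(f_1,\dots,f_k)=\det\bigl(f_j^{(l)}\bigr)$, where $0\le l<k$ and $1\le j\le k$. The next lemma is classical.

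\begin{lemma}\label{l:W}
Let $f_1,\dots,f_k\in\F_p[z]$ be linearly independent polynomials of degree less than $p$. Then $W(f_1,\dots,f_k)$ is nonzero, and it vanishes to order at least $k$ at each common root of $f_1,\dots,f_k$.
\end{lemma}

\begin{proof}
A change of basis multiplies $W$ by a nonzero constant, so we may take the $f_j$ monic, of degrees $e_1<\dots<e_k<p$. The coefficient of $z^{e_1+\dots+e_k-k(k-1)/2}$ in $W$ is then
$$
\det\bigl(e_j(e_j-1)\cdots(e_j-l+1)\bigr)=\prod_{i<j}(e_j-e_i)\neq0\,.
$$
The second claim follows from the identity $W(hg_1,\dots,hg_k)=h^kW(g_1,\dots,g_k)$, which is a consequence of the Leibniz rule.
\end{proof}

\section{On fibres associated with a multiplicative subgroup}\label{s:fib}

\begin{proposition}\label{p:fibres}
Let $G\subseteq\F_p^*$ be a subgroup of order $t$, and let $X\subseteq\F_p\setminus\{0,1\}$ be a set with $1\le|X|\le t^2$. If $\varphi_G$ takes at most $s$ values on $X$, then
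$$
|X|\cdot\min\bigl\{|X|^{1/2},\ p/t\bigr\}\le12\,st\,.
$$
\end{proposition}

\begin{proof}
Let $\delta\ge1$ denote the minimum, and put $d=\lceil\delta/2\rceil\le\delta$. Then
\begin{equation}\label{f:par}
d\le t\,,\qquad d^2\le|X|\le\delta t\,,\qquad 2(d-1)t<\delta t\le p\,.
\end{equation}
Let $w(z)$ be the row vector formed by the $d^2$ polynomials
$$
w_{ij}(z)=z^{ti}(1-z)^{tj}\,,\qquad 0\le i,j<d\,.
$$
Their degrees are less than $p$, and they are linearly independent. Indeed, suppose that $P(z^t,(1-z)^t)=0$, where $P$ has degree less than $d$ in each variable. Replacing $z$ by $gz$, we see that the polynomial $P(z^t,Y)$ in $Y$ has the $t\ge d$ distinct roots $(1-gz)^t$, $g\in G$, in the field $\F_p(z)$. Hence $P=0$.

The vector $w(x)$ depends only on $\varphi_G(x)$. So the span of $\{w(x):x\in X\}$ has a basis $v_1,\dots,v_m$ with $m\le s$. Put $k=d^2-m$. We claim that
\begin{equation}\label{f:claim}
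k|X|\le2s\delta t\,.
\end{equation}
To prove this we may assume that $k\ge1$. Let $\Delta(z)$ be the determinant with rows
$$
v_1,\ \dots,\ v_m,\ w(z),\ w'(z),\ \dots,\ w^{(k-1)}(z)\,.
$$

{\it The roots.} Invertible column operations over $\F_p$ bring the first $m$ rows to the form $(I_m\mid0)$. They turn the last $k$ entries of $w(z)$ into linearly independent polynomials $f_1,\dots,f_k$. These vanish at each $x\in X$, because $w(x)$ is a combination of $v_1,\dots,v_m$. Now $\Delta$ is a nonzero constant times $W(f_1,\dots,f_k)$. By Lemma \ref{l:W}, it is nonzero and vanishes to order at least $k$ at every point of $X$.

{\it The degree.} In the original determinant, divide the column $(i,j)$ by $w_{ij}$. Then multiply each of the first $m$ rows by $(z(1-z))^{(d-1)t}$, and the row of $l$-th derivatives by $(z(1-z))^l$. The entries of the first $m$ rows become polynomials of degree at most $2(d-1)t<\delta t$. By the Leibniz rule, the entries of the row of $l$-th derivatives become linear combinations of $z^{l-e}(1-z)^e$, $0\le e\le l$, so they are polynomials of degree at most $l$. Thus the new determinant is a polynomial of degree at most $s\delta t+k^2/2$.

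These operations multiply $\Delta$ by integer powers of $z$ and $1-z$, so they do not affect its roots in $X$. Since $k\le d^2\le|X|$, we get
$$
k|X|\le s\delta t+k^2/2\le s\delta t+k|X|/2\,,
$$
which is \eqref{f:claim}. Finally, by \eqref{f:par} and \eqref{f:claim},
\[
\delta^2|X|/4\le d^2|X|=k|X|+m|X|\le3s\delta t\,.\qedhere
\]
\end{proof}

\section{The proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $n=|A|$ and $M=\max\{|\G|^{1/3},|\G|/\sqrt p\}$. By \eqref{f:hyp}, the ratio of any two nonzero elements of $A-A$ lies in $\G$. Hence for $\lambda\in\F_p^*\setminus\G$ the $n^2$ sums $a+\lambda b$, where $a,b\in A$, are distinct. This gives $n\le\sqrt p$. For the second bound we may assume that $n\ge3$, and we estimate the size of the set \eqref{f:R} in two ways.

{\it The upper bound.} If $x\in R$, then
\begin{equation}\label{f:x}
x=\frac{1-b}{a-b}\,,\qquad 1-x=\frac{a-1}{a-b}\,,
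\end{equation}
and both numbers lie in $\G$. So $R\subseteq\G\setminus\{1\}$, and $\varphi_\G$ is constant on $R$. Proposition \ref{p:fibres} with $G=\G$ and $s=1$ shows that $|R|^{3/2}\le12|\G|$ or $|R|\le12|\G|^2/p$. In both cases
\begin{equation}\label{f:upper}
|R|\le12M^2\,.
\end{equation}

{\it The lower bound.} For $x\in\F_p\setminus\{0,1\}$ let $r(x)$ be the size of the fibre of $\varphi_A$ containing $x$. A point $y$ belongs to this fibre if and only if $y=ax$ and $1-y=b(1-x)$ with $a,b\in A$. So $r(x)$ is the number of solutions $(a,b)\in A^2$ of
$$
ax+b(1-x)=1\,.
$$
The solutions other than $(1,1)$ are exactly the pairs for which $1,a,b$ are distinct and \eqref{f:x} holds. Therefore $R=\{x:r(x)\ge2\}$ and
\begin{equation}\label{f:sum}
\sum_{x\in R}(r(x)-1)=(n-1)(n-2)\,.
\end{equation}

List the elements of $R$ so that $r(x_1)\ge r(x_2)\ge\dots$, and fix $i$. The set $X=\{x:r(x)\ge r(x_i)\}\subseteq R$ has at least $i$ elements, and it is a union of at most $|X|/r(x_i)$ fibres of $\varphi_A$. Also $|X|^{1/2}\le n\le p/n$. Proposition \ref{p:fibres} with $G=A$ gives $|X|^{3/2}\le12n|X|/r(x_i)$, whence
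\begin{equation}\label{f:r}
r(x_i)\le12n/\sqrt i\,.
\end{equation}
Summing over $i$ and using \eqref{f:sum} and \eqref{f:upper}, we obtain
$$
n(n-3)\le\sum_{i=1}^{|R|}r(x_i)\le24n|R|^{1/2}\le84nM\,.
$$
Thus $n\le84M+3\le90M$.
\end{proof}

\section{Concluding remarks}\label{s:rem}

Section 4 of \cite{Sh} also has a version of Theorem \ref{t:Sh} for subsets of a shifted subgroup. The same proof gives this version, again without the logarithm.

\begin{corollary}
Let $A,\G\subseteq\F_p^*$ be subgroups with $|A|\le\sqrt p$. Let $A'$ be a subset of an additive shift of $A$ such that $A'-A'\subseteq\xi\G\sqcup\{0\}$ for some $\xi\in\F_p^*$. Then
$$
|A'|^6\ll|A|^4\max\bigl\{|\G|^{2/3},\ |\G|^2/p\bigr\}\,.
$$
\end{corollary}

\begin{proof}
We may assume that $A'\subseteq A$ and $|A'|\ge3$. In the notation of section \ref{s:proof}, let $R'\subseteq R$ consist of the ratios $(c-b)/(a-b)$ with distinct $a,b,c\in A'$. As in \eqref{f:upper}, we have $|R'|\le12M^2$. Dividing a triple by $c$, we see that each $x\in R'$ comes from at most $nr(x)$ triples. The proof of \eqref{f:r} used only that $A$ is a subgroup with $n\le\sqrt p$. Hence
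\[
|A'|(|A'|-1)(|A'|-2)\le n\sum_{i=1}^{|R'|}r(x_i)\le24n^2|R'|^{1/2}\le84n^2M\,.\qedhere
\]
\end{proof}

If equality holds in \eqref{f:hyp}, then $|\G|\le|A|^2$, and Theorem \ref{t:main} shows that $|\G|\ll1$ or $|\G|\gg p$. This contains the dichotomy of \cite[Theorem 5]{Sh}. Much more is now known about exact decompositions of subgroups, by the work of Kalmynin \cite{Ka} and of Rudnev and Tyrrell \cite{RT}. We have not considered the equation $\G=A+B$, which is the subject of a separate result \cite[Theorem 4]{Sh}.

\begin{thebibliography}{99}

\bibitem{Co} {\sc A. Cochrane,} {\em Breaking the square-root barrier for Paley cliques and bilinear character sums,} arXiv:2612.36673.

\bibitem{CZ} {\sc P. Corvaja, U. Zannier,} {\em Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields,} J. Eur. Math. Soc. {\bf 15} (2013), 1927--1942.

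\bibitem{GV} {\sc A. Garcia, J. F. Voloch,} {\em Fermat curves over finite fields,} J. Number Theory {\bf 30} (1988), 345--356.

\bibitem{HP} {\sc B. Hanson, G. Petridis,} {\em Refined estimates concerning sumsets contained in the roots of unity,} Proc. London Math. Soc. (3) {\bf 122} (2021), 353--358.

\bibitem{HK} {\sc D. R. Heath-Brown, S. V. Konyagin,} {\em New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum,} Quart. J. Math. {\bf 51} (2000), 221--235.

\bibitem{Ka} {\sc A. Kalmynin,} {\em On additive irreducibility of multiplicative subgroups,} arXiv:2504.10202.

\bibitem{Le} {\sc M. Lewko,} {\em A Szemer\'edi--Trotter theorem in arbitrary fields,} arXiv:2609.27023.

\bibitem{MX} {\sc C. Miao, R. Xie,} {\em The Szemer\'edi--Trotter estimate in finite field with its applications,} arXiv:2609.35190.

\bibitem{Mit} {\sc D. A. Mit'kin,} {\em Estimation of the total number of the rational points on a set of curves in a simple finite field,} Chebyshevsky Sbornik {\bf 4}:4 (2003), 94--102.

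\bibitem{RT} {\sc M. Rudnev, F. Tyrrell,} {\em Multiplicative subgroups of prime fields are not sumsets,} arXiv:2607.24270.

\bibitem{Sar} {\sc A. S\'ark\"ozy,} {\em On additive decompositions of the set of quadratic residues modulo $p$,} Acta Arith. {\bf 155} (2012), 41--51.

\bibitem{Sh} {\sc I. D. Shkredov,} {\em Differences of subgroups in subgroups,} arXiv:1508.03814.

\bibitem{Sh3} {\sc I. D. Shkredov,} {\em On tripling constant of multiplicative subgroups,} arXiv:1504.04522.

\bibitem{Shp} {\sc I. E. Shparlinski,} {\em Additive decompositions of subgroups of finite fields,} SIAM J. Discrete Math. {\bf 27} (2013), 1870--1879.

\bibitem{Yu} {\sc H.-H. H. Yu,} {\em Two proofs and a tight Szemer\'edi--Trotter theorem,} arXiv:2610.10649.

\bibitem{two} {\em A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$,} preprint, arXiv:2612.38644.

\bibitem{Mar} {\em Connectivity of Markoff graphs modulo primes,} preprint, arXiv:2612.36937.

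\end{thebibliography}
\end{document}
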